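\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Local Structure of Ideal Knots by a Single Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durumeric proved that a $C^{1,1}$ knot in $\mathbf{R}^{n}$ which locally
minimizes ropelength has thickness equal to half of its minimal double critical
distance, unless its generalized curvature is constant. He also showed that a
point of non-maximal curvature which is not a minimal double critical point
lies on a line segment between two circular arcs. We give a short,
self-contained proof of both statements, for knots and links in every
dimension. It rests on one explicit linear variation, which respects the
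curvature bound and shortens the curve unless the curve has the required shape.
\end{abstract}
\maketitle

\section{Introduction}

This article gives a short proof of Durumeric's theorem [D2] on the local
structure of relatively extremal knots in $\mathbf{R}^{n}$, $n\geq2$. Let
$\gamma$ be a $C^{1,1}$ knot or link with image $K$ and length $\ell(\gamma)$.
Its thickness $i(K)$ is the supremum of the radii for which its normal discs
are disjoint, and its ropelength is $\ell_{e}(\gamma)=\ell(\gamma)/i(K)$. One
calls $\gamma$ \emph{ideal} if it minimizes $\ell_{e}$ among the $C^{1,1}$
curves of its isotopy class, and \emph{relatively extremal} if it does so among
those in some $C^{1}$ neighborhood of $\gamma$.

The thickness can be expressed through the rolling ball radius $R_{O}$, or
through the minimal double critical distance $MDC$ and the focal distance
$F_{k}(\gamma)=(\sup\kappa\gamma)^{-1}$, where $\kappa\gamma$ is the generalized
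curvature. These notions are recalled in Section 2.

\bigskip

\textbf{THICKNESS FORMULA} ([LSDR], [CKS], [D1]). Every $C^{1,1}$ knot or link
in $\mathbf{R}^{n}$ satisfies
\[
i(K)=R_{O}(K)=\min\{F_{k}(\gamma),\tfrac{1}{2}MDC(K)\}.
\]

\bigskip

Thus, away from the set $I_{c}$ of minimal double critical points, only a
curvature bound prevents the knot from being shortened. The model problem is
that of Markov and Dubins: minimize length in the set
$\mathcal{C}(p,q;v,w;\Lambda)$ of $C^{1,1}$ curves with
$\kappa\gamma\leq\Lambda$ that leave $p$ with unit tangent $v$ and reach $q$
with unit tangent $w$. A $CLC(\Lambda)$ curve is a $C^{1}$ concatenation of a
circular arc, a line segment and a circular arc, where the arcs have radius
$1/\Lambda$ and length in $[0,2\pi/\Lambda)$.

\begin{theorem}
Let $\gamma$ be a shortest curve in $\mathcal{C}(p,q;v,w;\Lambda)$. If
$\kappa\gamma(s_{0})<\Lambda$ for some $s_{0}$, then the whole of $\gamma$ is a
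$CLC(\Lambda)$ curve.
\end{theorem}

This contains both parts of [D2, Theorem 1]. The main theorem is the following.

\begin{theorem}
Let $\gamma$ be a relatively extremal knot or link in $\mathbf{R}^{n}$,
parametrized by arclength. Suppose that $\kappa\gamma(s_{0})<1/R_{O}(K)$, as is
the case whenever $\kappa\gamma(s_{0})<\sup\kappa\gamma$. Then:

i. $i(K)=R_{O}(K)=\frac{1}{2}MDC(K)$.

ii. If $s_{0}\notin I_{c}$, there are $c\leq a<s_{0}<b\leq d$ with
$c,d\in I_{c}$ such that $\gamma|[a,b]$ is a line segment, and each of
$\gamma|[c,a]$ and $\gamma|[b,d]$ is a planar circular arc of radius
$F_{k}(\gamma)$ and of length in $[0,\pi F_{k}(\gamma))$.
\end{theorem}

Since $\kappa\gamma\leq1/R_{O}(K)$ everywhere, part (i) gives the following
dichotomy.

\begin{theorem}
A relatively extremal knot or link in $\mathbf{R}^{n}$ satisfies
$i(K)=\frac{1}{2}MDC(K)$ or $\kappa\gamma\equiv1/R_{O}(K)$.
\end{theorem}

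Theorems 2 and 3 are due to Durumeric and contain [D2, Theorems 2 and 3]; see
[D3] for his formulation for links, with the arcs ending in $I_{c}$. Gonzalez
and Maddocks [GM] had found the line segments for smooth ideal knots. In
$\mathbf{R}^{3}$, multiplier rules were later obtained by Schuricht and von der
Mosel [SM] when the curvature bound is inactive, and in general by Cantarella,
Fu, Kusner and Sullivan [CFKS], who classify the arcs without self-contact under
an additional regularity assumption. Theorem 1 is also known. It follows from
the work of Dubins [Du] for $n=2$ (see [AKR] for a geometric proof), from that
of Sussmann [S] for $n=3$, by the Pontryagin maximum principle, and from that of
Moser [M] for all $n$, by an $L^{p}$ approximation.

What we contribute is the proof. The argument of [D2] solves an obstacle problem
outside a union of balls, proves that curves of bounded curvature avoid this
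obstacle, and extends a $CLC$ piece step by step. A relatively extremal knot
competes only with nearby curves, so a classification of shortest curves does
not apply to it directly. For that reason [D2] needs a second continuation
argument, with a convergent sequence of auxiliary minimizers.

We replace all of these steps by Proposition 1, which writes down a competitor
$\gamma+\varepsilon W$ and checks it by calculus. The competitor is $C^{1}$
close to $\gamma$, so it serves for Theorems 1 and 2 alike. No multiplier
theorem is needed, because the multiplier can be named in advance: it is the
unit tangent at $s_{0}$.

Several ingredients are borrowed. Infinitesimal bendings $V'=\Omega\gamma'$ with
$\Omega$ skew-symmetric are classical. Moving the curvature towards another
admissible value is the convex variation of control theory, and (3.3) and (3.4)
below correspond to the maximum condition and the conserved Hamiltonian of that
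theory; compare [S] and [M]. A cutoff where the curvature is not maximal is used
in [D2, Proposition 4]. Lemma 1 and Proposition 2 follow the compactness
argument of [D2, Proposition 7], and the use of a semicircle to produce a double
critical pair is also from [D2].

Section 2 contains the definitions and, so that no result on knots has to be
quoted, a proof of the Thickness Formula. The variation and Theorem 1 are in
Section 3, and Theorem 2 is proved in Section 4.

\section{Basic Definitions and the Thickness Formula}

All curves are regular and of class $C^{1,1}$, and $\gamma$ is always
parametrized by arclength, with unit tangent $T=\gamma'$. A knot or link is an
embedding $\gamma:D\rightarrow\mathbf{R}^{n}$ of a finite disjoint union $D$ of
circles, and $K=\gamma(D)$.

\begin{definition}
The generalized curvature of $\gamma$ is
\[
\kappa\gamma(s)=\limsup_{x,y\rightarrow s,\ x\neq y}
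\frac{\measuredangle(T(x),T(y))}{|x-y|}.
\]
For any other curve it is computed after reparametrizing by arclength.
\end{definition}

If $\kappa\gamma(s)<k$, then $\|T'\|\leq k$ a.e. near $s$. Since also
$\measuredangle(T(x),T(y))\leq\int_{x}^{y}\|T'\|$ for $x<y$, we have
$\sup\kappa\gamma=\esssup\|T'\|$. For a curve $\eta$ of arbitrary speed, the
chain rule therefore gives
\begin{equation}
\sup\kappa\eta\leq\esssup\frac{\|\eta''\|}{\|\eta'\|^{2}}. \label{curv}
\end{equation}

\begin{definition}
Let $\gamma$ be a knot or link.

i. $i(K)$ is the supremum of the $r\geq0$ such that $(p,v)\mapsto p+v$ is
one-to-one on the pairs with $p\in K$, $v$ normal to $K$ at $p$, and $\|v\|<r$.

ii. $R_{O}(K)$ is the largest $R\geq0$ such that $K$ misses the open ball
$B(p+R\nu,R)$ for every $p\in K$ and every unit normal $\nu$ at $p$. This
condition reads
\begin{equation}
2R\,\nu\cdot(q-p)\leq\|q-p\|^{2}\quad\text{for all }q\in K. \label{ball}
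\end{equation}

iii. Distinct $x,y\in D$ form a double critical pair if the chord
$\gamma(x)-\gamma(y)$ is normal to $K$ at both ends. $MDC(K)$ is the infimum of
the lengths of these chords, and $I_{c}\subset D$ is the set of members of the
pairs attaining it.
\end{definition}

\begin{proof}[Proof of the Thickness Formula]
The argument is the usual one; compare [CKS] and [D1]. Put $R=R_{O}(K)$ and
$\Lambda=\sup\kappa\gamma$.

If $p+v=q+w$, with $p\neq q$ and normals $v,w$ shorter than $R$, then
\eqref{ball} gives the contradiction
\[
\|q-p\|^{2}=v\cdot(q-p)+w\cdot(p-q)<\|q-p\|^{2}.
\]
If $0<r<i(K)$, a point of $K$ nearest to $p+r\nu$ is joined to it by a normal of
length at most $r$. That point must be $p$, so $B(p+r\nu,r)$ misses $K$. Hence
$i(K)=R$.

Applying \eqref{ball} to a double critical pair gives $2R\leq MDC(K)$. Letting
$q\rightarrow p$ at a point where $T'$ exists gives $R\,\nu\cdot T'\leq1$, so
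$R\Lambda\leq1$. It remains to show that $R\Lambda<1$ implies $MDC(K)\leq2R$.

The quotient $2\nu\cdot(q-p)/\|q-p\|^{2}$ then has supremum
$1/R\in(\Lambda,\infty]$. It is at most $\Lambda+o(1)$ as
$\|q-p\|\rightarrow0$, because
$\|\gamma(t)-\gamma(s)-(t-s)T(s)\|\leq\frac{\Lambda}{2}(t-s)^{2}$. By
compactness the supremum is attained. So $R>0$, and some ball $B(o,R)$ missing
$K$ has distinct points $p,q\in K$ on its boundary. The radii to $p$ and $q$ are
normal to $K$, and we are done if $o$ is the midpoint of $p$ and $q$.

Suppose it is not. Near $p$ and $q$ we have
$(\frac{1}{2}\|\gamma-o\|^{2})''\geq1-\Lambda\|\gamma-o\|>0$ a.e. Hence $p$ and
$q$ lie in disjoint closed arcs of $K$ whose end points are farther than $R$
from $o$. Move $o$ slightly towards the midpoint, to $o'$. The end points are
still farther than $R$ from $o'$, while $p$ and $q$ are closer than $R$. So the
distance to $o'$ has an interior minimum less than $R$ on each arc. Two distinct
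normals shorter than $R$ then end at $o'$, contrary to $i(K)=R$.
\end{proof}

\section{Shortening Curves in $\mathbf{R}^{n}$ under a Curvature Restriction}

In this section $\gamma:[0,L]\rightarrow\mathbf{R}^{n}$ satisfies
$\kappa\gamma\leq1$, and $L>0$.

\begin{definition}
A \emph{shortening field} for $\gamma$ is a $C^{1,1}$ map
$W:[0,L]\rightarrow\mathbf{R}^{n}$, with $W=W'=0$ at both ends, such that for
all small $\varepsilon>0$ the curve $\gamma_{\varepsilon}=\gamma+\varepsilon W$
satisfies $\kappa\gamma_{\varepsilon}\leq1$ and
$\ell(\gamma_{\varepsilon})<\ell(\gamma)$.
\end{definition}

To see where such a field comes from, think of $\gamma$ as a wire clamped at
$\gamma(L)$. Bending it at $\gamma(s)$ can push the free end $\gamma(0)$
backwards along its tangent line, and the lever arm is the distance from
$\gamma(s)$ to that line. Unless the wire is already fully bent in the most
effective direction, this produces surplus length at the free end. If
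$\kappa\gamma(0)<1$, the surplus can be removed there.

\begin{proposition}
Suppose that $\kappa\gamma(0)<1$, that $\gamma$ has no shortening field, and
that no subarc of $\gamma$ is a full unit circle. Then there is $b\in(0,L]$ such
that $\gamma|[0,b]$ is a line segment and $\gamma|[b,L]$ is an arc of a unit
circle.
\end{proposition}

\begin{proof}
Translate so that $\gamma(0)=0$, put $e=T(0)$, and write
\[
\gamma=(\gamma\cdot e)e+z,\qquad r=\|z\|.
\]
Let $u=z/r$ where $r>0$, and $u=0$ elsewhere. Define bounded measurable fields
of skew-symmetric maps by
\[
Ax=(T\cdot x)T'-(T'\cdot x)T,\qquad Bx=(e\cdot x)u-(u\cdot x)e.
\]
Where $T'\neq0$, the map $A$ is $\|T'\|$ times a quarter turn on
$\operatorname{span}\{T,T'\}$. Where $u\neq0$, the map $B$ is a quarter turn on
$\operatorname{span}\{e,u\}$. Each vanishes on the orthogonal complement of its
plane. In particular both have operator norm at most $1$, and $AT=T'$, $Be=u$.

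\textbf{Step 1. The variation.} Fix $0<\lambda<1$ and set
\begin{equation}
\Omega(s)=\int_{s}^{L}(A-\lambda B)\,dt,\qquad
V(s)=-\int_{s}^{L}\Omega T\,dt. \label{field}
\end{equation}
Then $\Omega$ is Lipschitz and skew-symmetric, $V$ is $C^{1,1}$,
$V(L)=V'(L)=0$, and $T\cdot V'=T\cdot\Omega T=0$. Since $\gamma(0)=0$ and
$\Omega(L)=0$, integration by parts gives
$V(0)=\int_{0}^{L}(\lambda B-A)\gamma\,ds$. As $Ae$ and $u$ are orthogonal to
$e$,
\begin{equation}
e\cdot V(0)=\int_{0}^{L}(Ae-\lambda u)\cdot\gamma\,ds
=\int_{0}^{L}r\,(Ae\cdot u-\lambda)\,ds. \label{lever}
\end{equation}

We claim that $e\cdot V(0)\geq0$. Otherwise choose $h\in(0,L)$ and $k<1$ such
that, on $[0,h]$, we have $T\cdot V<0$ and $\|T'\|\leq k$ a.e. Take a smooth
nondecreasing function $\phi$ which is $0$ near $0$ and $1$ on $[h,L]$. Put
$W=\phi V$ and $\gamma_{\varepsilon}=\gamma+\varepsilon W$. Then
\[
\frac{d}{d\varepsilon}\ell(\gamma_{\varepsilon})\Big|_{\varepsilon=0}
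=\int_{0}^{L}T\cdot W'\,ds=\int_{0}^{h}\phi'\,T\cdot V\,ds<0.
\]
The following estimates hold a.e., uniformly in $s$. On $[0,h]$,
$\|\gamma_{\varepsilon}''\|/\|\gamma_{\varepsilon}'\|^{2}\leq k+O(\varepsilon)$.
On $[h,L]$,
\[
\gamma_{\varepsilon}'=T+\varepsilon\Omega T,\qquad
\gamma_{\varepsilon}''=(1-\varepsilon)T'+\varepsilon\Omega T'
+\varepsilon\lambda BT.
\]
Here $\Omega T\perp T$, $\Omega T'\perp T'$ and $\|\Omega\|\leq2L$. Therefore
$\|\gamma_{\varepsilon}'\|\geq1$ and
\[
\|\gamma_{\varepsilon}''\|\leq
\sqrt{(1-\varepsilon)^{2}+4L^{2}\varepsilon^{2}}+\varepsilon\lambda
=1-(1-\lambda)\varepsilon+O(\varepsilon^{2}).
\]
By \eqref{curv}, $\kappa\gamma_{\varepsilon}\leq1$ for small $\varepsilon>0$. So
$W$ is a shortening field, and this contradiction proves the claim.

Letting $\lambda\rightarrow1$ in \eqref{lever}, we obtain
$\int_{0}^{L}r\,(1-Ae\cdot u)\,ds\leq0$. Since $\|Ae\|\leq1$, this forces
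\begin{equation}
Ae=u\quad\text{a.e. on }\{r>0\}. \label{max}
\end{equation}

\textbf{Step 2. The shape of the curve.} Consider a point where $r>0$ and
$Ae=u$. Since $\|Ae\|=1$, we have $\|T'\|=1$ and
$e\in\operatorname{span}\{T,T'\}$. This plane also contains $u=Ae$. Thus $A$ and
$B$ are the same quarter turn of the same plane, and
$T\in\operatorname{span}\{e,u\}$. The last fact says that $z'$ is parallel to
$z$, that is, $u'=0$. As $u$ is $C^{1}$ on $\{r>0\}$, both $u$ and $B$ are
constant on each component of this set, and $T'=BT$ there.

Next we show that
\begin{equation}
r+e\cdot T\equiv1. \label{integral}
\end{equation}
The left side is Lipschitz and equals $1$ at $0$. By \eqref{max}, its derivative
a.e. on $\{r>0\}$ is $u\cdot T+e\cdot AT=(u-Ae)\cdot T=0$. At an interior zero
of $r$ where $r'$ and $T'$ exist, $r'=0$ because $r\geq0$. There $z'=0$, so
$T=\pm e$ and $e\cdot T'=0$. The derivative thus vanishes a.e., which proves
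\eqref{integral}. In particular, $T=e$ wherever $r=0$.

If $r\equiv0$, take $b=L$. Otherwise let $J$ be a component of $\{r>0\}$, with
left end point $b$. Then $r(b)=0$ and $T(b)=e$, so $T'=BT$ integrates to
\[
\gamma(b+t)=\gamma(b)+e\sin t+u\,(1-\cos t),\qquad b+t\in J.
\]
Hence $r(b+t)=1-\cos t$, which cannot return to $0$ before a full circle is
completed. It follows that $J=(b,L]$, and so $J$ is the only component. On
$[0,b]$ we have $r=0$ and $T=e$. Finally, $b>0$ because $\kappa\gamma(0)<1$.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
Rescale so that $\Lambda=1$, and let $[0,L]$ be the domain of $\gamma$. No
subarc is a full unit circle, since deleting it would give a shorter curve in
$\mathcal{C}$. No subarc has a shortening field, since its extension by zero
would also give one. Apply Proposition 1 to $\gamma|[s_{0},L]$ and to the
reverse of $\gamma|[0,s_{0}]$, omitting either if it is a single point. The
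resulting segments are tangent at $\gamma(s_{0})$, so they form one segment.
\end{proof}

\section{Relatively Extremal Knots and Links in $\mathbf{R}^{n}$}

In this section $\gamma:D\rightarrow\mathbf{R}^{n}$ is a knot or link, rescaled
so that $R_{O}(K)=1$. By the Thickness Formula, $\kappa\gamma\leq1$ and
$MDC(K)\geq2$. Let $S\subset D$ be the set of members of the double critical
pairs whose chord has length exactly $2$. If $S\neq\emptyset$, then $MDC(K)=2$
and $S=I_{c}$.

\begin{lemma}
Let $\gamma_{m}:D\rightarrow\mathbf{R}^{n}$ be embeddings converging to $\gamma$
in $C^{1}$, and let $(x_{m},y_{m})$ be a double critical pair for $\gamma_{m}$.
If $(x_{m},y_{m})\rightarrow(x,y)$, then $(x,y)$ is a double critical pair for
$\gamma$. In particular, $S$ is closed.
\end{lemma}

\begin{proof}
The orthogonality conditions pass to the limit, so we only need $x\neq y$. If
$x=y$, the mean of $\gamma_{m}'$ over the short interval between $x_{m}$ and
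$y_{m}$ tends to $T(x)$, and so does $\gamma_{m}'(x_{m})$. This is impossible,
since these two vectors are orthogonal. For the last assertion, take
$\gamma_{m}=\gamma$ and use the compactness of $D$.
\end{proof}

\begin{proposition}
If $\gamma$ is relatively extremal and $J\subset D$ is a closed interval
disjoint from $S$, then $\gamma|J$ has no shortening field.
\end{proposition}

\begin{proof}
Suppose that $W$ is one, and extend it by zero. Embeddings form an open set in
$C^{1}$. So for large $m$ the curve $\gamma_{m}=\gamma+W/m$ is an embedding
isotopic to $\gamma$, and $\ell_{e}(\gamma_{m})\geq\ell_{e}(\gamma)$. As
$\gamma_{m}$ is shorter than $\gamma$, its thickness is less than $1$. As
$\kappa\gamma_{m}\leq1$, the Thickness Formula gives a double critical pair
$(x_{m},y_{m})$ for $\gamma_{m}$ with chord shorter than $2$.

By Lemma 1, a subsequence converges to a double critical pair $(x,y)$ for
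$\gamma$. Its chord has length at most $2$, hence exactly $2$, so $x,y\in S$.
Far along the subsequence, $x_{m}$ and $y_{m}$ therefore lie in the open set
$D\setminus J$, where $\gamma_{m}=\gamma$. They form a double critical pair for
$\gamma$ with chord shorter than $2$, contrary to $MDC(K)\geq2$.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
After the rescaling, $\kappa\gamma(s_{0})<1$. If $s_{0}\in S$, then (i) holds
and $s_{0}\in I_{c}$, so there is nothing more to prove. Assume that
$s_{0}\notin S$, and identify the component of $D$ containing $s_{0}$ with
$\mathbf{R}/L\mathbf{Z}$. Let $d$ be the first point of the closed set $S$ in
$(s_{0},s_{0}+L)$, or let $d=s_{0}+L$ if there is none.

For $s_{0}<t<d$, the arc $\gamma|[s_{0},t]$ is one-to-one, so it contains no
full circle. It has no shortening field, by Proposition 2. Apply Proposition 1
and let $t\rightarrow d$. We obtain $b\in(s_{0},d]$ such that $\gamma|[s_{0},b]$
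is a line segment and $\gamma|[b,d]$ is an arc of a unit circle.

If $d-b\geq\pi$, the chord from $\gamma(b)$ to $\gamma(b+\pi)$ is a diameter of
this circle, normal to $K$ at both ends. Then $b\in S\cap(s_{0},d)$, contrary to
the choice of $d$. Hence $d-b<\pi$, and
\[
(\gamma(d)-\gamma(s_{0}))\cdot T(s_{0})=b-s_{0}+\sin(d-b)>0.
\]
Thus $d\neq s_{0}+L$, which means that $d\in S$. In particular
$S\neq\emptyset$, so $MDC(K)=2$ and $S=I_{c}$. This proves (i) and gives $b$ and
$d$ in (ii).

Reversing the orientation gives $a$ and $c$. If either circular arc has positive
length, then $\sup\kappa\gamma=1$, so its radius $1$ equals $F_{k}(\gamma)$.
This completes (ii).
\end{proof}

\section{References}

[AKR]\qquad J. Ayala, D. Kirszenblat and J. H. Rubinstein, \textit{A geometric
approach to shortest bounded curvature paths}, arXiv:1403.4899.

[CFKS]\qquad J. Cantarella, J. H. G. Fu, R. B. Kusner and J. M. Sullivan,
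\textit{Ropelength criticality}, Geometry and Topology, \textbf{18} (2014),
no. 4; arXiv:1102.3234.

[CKS]\qquad J. Cantarella, R. B. Kusner and J. M. Sullivan, \textit{On the
minimum ropelength of knots and links}, Inventiones Mathematicae, \textbf{150}
(2002) 257--286.

[Du]\qquad L. E. Dubins, \textit{On curves of minimal length with a constraint
on average curvature, and with prescribed initial and terminal positions and
tangents}, American Journal of Mathematics, \textbf{79} (1957) 497--516.

[D1]\qquad O. C. Durumeric, \textit{Thickness formula and $C^{1}$-compactness
for $C^{1,1}$ Riemannian submanifolds}, arXiv:math/0204050.

[D2]\qquad O. C. Durumeric, \textit{Local structure of ideal shapes of knots},
arXiv:math/0204063. Statement numbers refer to the version of April 2002.

[D3]\qquad O. C. Durumeric, \textit{Local structure of ideal knots, II, constant
curvature case}, Journal of Knot Theory and its Ramifications, \textbf{18}
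(2009) 1525--1537; arXiv:0706.1037.

[GM]\qquad O. Gonzalez and J. H. Maddocks, \textit{Global curvature, thickness,
and the ideal shapes of knots}, Proceedings of the National Academy of Sciences,
\textbf{96} (1999) 4769--4773.

[LSDR]\qquad R. A. Litherland, J. Simon, O. Durumeric and E. Rawdon,
\textit{Thickness of knots}, Topology and its Applications, \textbf{91} (1999)
233--244.

[M]\qquad R. Moser, \textit{Structure and classification results for the
$\infty$-elastica problem}, arXiv:1908.01569.

[SM]\qquad F. Schuricht and H. von der Mosel, \textit{Characterization of ideal
knots}, Calculus of Variations and Partial Differential Equations, \textbf{19}
(2004) 281--305.

[S]\qquad H. J. Sussmann, \textit{Shortest 3-dimensional paths with a prescribed
curvature bound}, Proceedings of the 34th IEEE Conference on Decision and
Control (1995) 3306--3312.

\end{document}
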